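\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath}

\def\e{{\varepsilon}}
\def\R{{\mathbb R}}
\def\g{{\mathfrak g}}
\def\Q{{Q_y^{-1}}}
\def\card{{\rm card}\,}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{co}{Corollary}

\newenvironment{proof}[1][Proof]{\noindent\textsl{#1:} }{\hfill $\Box$\medskip}

\begin{document}

\title{How many find you critical?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Q$ be the set of points with respect to which $y$ is critical. Itoh, V\^\i lcu and Zamfirescu showed that, on an orientable Riemannian surface of genus $g\ge2$, this set has at most $8g-5$ points, and generically an odd number of them. We treat conical points, non-orientable surfaces and all dimensions.

If $y$ has total angle $\theta$ on an orientable Alexandrov surface, then $\Q$ has at most $2g+1$ components for $\pi<\theta\le3\pi/2$, and at most $4g+1$ for $3\pi/2<\theta\le2\pi$. This is sharp for every $g$ and $\theta$, and has a sharp non-orientable counterpart. On every closed manifold, $\card\Q$ is finite and odd for an open and dense set of metrics. We also find, for every closed manifold, all finite values of $\card\Q$ and the largest Hausdorff dimension of $\Q$.
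\end{abstract}

{\small {\bf Math. Subj. Classification (2020):} 53C45, 53C22}

\section{Introduction}

Throughout, a {\it surface} is a compact connected $2$-dimensional Alexandrov space with curvature bounded below and without boundary. A {\it manifold} is smooth, closed, connected and of dimension $n\ge2$, and ${\cal G}$ is the space of its Riemannian metrics with the ${\cal C}^\infty$ topology.

The distance is denoted by $\rho$, we put $\rho_x=\rho(x,\cdot)$, and shortest paths are called {\it segments}. A point $y\ne x$ is {\it critical} with respect to $x$ when each direction at $y$ lies within $\pi/2$ of the direction of some segment from $y$ to $x$; see the survey \cite{gro}. We write $\Q$ for the set of all such $x$, and $M_y^{-1}$ for the set of those $x$ for which $\rho_x$ has a relative maximum at $y$.

The set $\Q$ is never empty. This is due to B\'ar\'any, Itoh, V\^\i lcu and Zamfirescu \cite{BIVZ} for surfaces, and to Galaz-Garc\'\i a and Guijarro \cite{gg} for manifolds.

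Upper bounds were given by Itoh, V\^\i lcu and Zamfirescu \cite{IVZ} for orientable surfaces of genus $g\ge1$. At a point of total angle $2\pi$ they obtained $\card\Q\le10g-5$, and in the Riemannian case $\card\Q\le8g-5$ for $g\ge2$. They also gave examples with $4g+1$ points, proved that $\card\Q$ is generically odd, and realized the values $1,\dots,5$ on the torus. At a conical point $\Q$ may be infinite, and one counts components. Here V\^\i lcu \cite{v3} proved that, on an orientable surface, $M_y^{-1}$ has at most $\max\{1,10g-5\}$ components.

Our Theorems \ref{bound} and \ref{sharp} give the exact bound, in terms of the total angle $\theta$ at $y$. If $\theta\le\pi$ then $y$ is critical with respect to every other point. Otherwise, the largest number of components of $\Q$ on an orientable surface of genus $g$ is
$$B(g,\theta)=\begin{cases}2g+1&\text{if }\ \pi<\theta\le3\pi/2,\\ 4g+1&\text{if }\ 3\pi/2<\theta\le2\pi.\end{cases}$$
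The same bound holds for $M_y^{-1}$, and for $\theta=2\pi$ it counts points. Both theorems also cover non-orientable surfaces, where one has to leave out the components that involve one-sided curves. The proof rests on a count of the relative maxima of the largest angle between segments from $y$ to $x$. That count extends the trisection lemma of Chapuy \cite{Ch}.

We then pass to manifolds. Theorem \ref{odd} shows that generic oddness needs neither orientability nor dimension two. Theorem \ref{dim} shows what remains of finiteness: the largest Hausdorff dimension of $\Q$ is $n-2$ on orientable manifolds of even dimension, and $n-1$ on all others. Theorem \ref{values} lists the finite values of $\card\Q$ on every manifold. In particular, a bound depending only on the topology exists, even for generic metrics, only on orientable surfaces.

\section{Preliminaries}
\label{prelim}

The point $y$ is fixed, and $T_y$ is its space of directions. For $x\ne y$, let $D(x)\subset T_y$ be the compact set of directions of the segments from $y$ to $x$, and let $\delta(x)$ be its diameter. On a manifold, $x\in\Q$ if and only if ${\bf 0}\in{\rm conv}D(x)$.

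On a surface, $T_y$ is a circle of length $\theta\le2\pi$. The {\it gaps} of a closed subset of $T_y$ are the components of its complement. We use the following standard facts, see \cite{BGP}, \cite{ST}.

\begin{itemize}
\item[(S1)] If two segments from $y$ have the same direction, or share a point interior to one of them, then one contains the other. In particular, a point $x$ with $\delta(x)>0$ is interior to no segment from $y$.
\item[(S2)] If $x_j\to x\ne y$, then any segments from $y$ to $x_j$ subconverge, together with their directions at $y$, to a segment from $y$ to $x$.
\item[(S3)] The cyclic order in which segments leave $y$ is that of their directions.
\item[(S4)] We have $x\in\Q$ if and only if no gap of $D(x)$ is longer than $\pi$. By the first variation formula $M_y^{-1}\subset\Q$, and $x\in M_y^{-1}$ if all gaps of $D(x)$ are shorter than $\pi$.
\end{itemize}

\begin{lm}
\label{usc}
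On a surface, $\delta$ is upper semicontinuous, and $\{\delta\ge c\}$ is compact for every $c>0$.
\end{lm}

\begin{proof}
By (S2), we need only show that $\delta(x)\to0$ as $x\to y$. Let $r_j=\rho(y,x_j)\to0$, and let $u_j,v_j\in D(x_j)$ tend to $u,v$. Fix segments from $y$ with directions within $\e$ of $u$ and of $v$. By hinge comparison, their points at distance $r_j$ from $y$ lie within $(\e+o(1))r_j$ of $x_j$. So their angle $\alpha$ satisfies $\sin(\alpha/2)\le\e$. As $\e$ is arbitrary, $u=v$.
\end{proof}

The next lemma is a simple instance of the surgery of Weinstein \cite{W} and of Gluck and Singer \cite{GS}, also used in \cite{gg} and \cite{IVZ}.

\begin{lm}
\label{rep}
Consider a Riemannian manifold, where for $n=2$ we allow a flat cone of any angle at $y$. Let $\phi$ be a diffeomorphism of $T_y$ onto $T'$, the unit sphere or, for $n=2$, a circle of any length. The metric can be changed near $y$ so that $\rho_y$ and the segments from $y$ stay the same, a neighbourhood of $y$ becomes a flat cone over $T'$, and each $D(x)$ becomes $\phi(D(x))$.
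\end{lm}

\begin{proof}
In polar coordinates on a small ball about $y$ the metric is $dr^2+h_r$. Replace $h_r$ by $\chi(r)r^2\phi^*h'+(1-\chi(r))h_r$, where $h'$ is the metric of $T'$ and $\chi$ is a cut-off function equal to $1$ near $0$. For both metrics, the only shortest path from $y$ to a point of the ball is the radial one. Nothing has changed outside the ball, and the assertion follows.
\end{proof}

The new exponential map is $ru\mapsto\exp(r\phi^{-1}(u))$, so non-conjugate segments remain non-conjugate. If $T'=T_y$ is the unit sphere and $\phi$ is isotopic to the identity, the new manifold is diffeomorphic to the old one by a map fixing $y$.

We shall apply the lemma to a {\it flat tube}. An embedded circle through $y$ in a manifold has a neighbourhood
$$[-1,1]\times\{\zeta\in\R^{n-1}:|\zeta|\le3\},\qquad(1,\zeta)\sim(-1,A\zeta),\qquad y=(0,0),$$
where $A$ is the identity if the circle preserves orientation, and a reflection otherwise. Extend the flat metric of this tube to the manifold. Identify $H=\{(1,\zeta):|\zeta|\le1\}$ with the unit ball of $\R^{n-1}$. Each $\zeta\in H$ is joined to $y$ by exactly two segments. They are non-conjugate, with directions
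\begin{equation}
\label{tube}
u_1(\zeta)=\frac{(1,\zeta)}{\sqrt{1+|\zeta|^2}},\qquad u_2(\zeta)=-u_1(-A\zeta).
\end{equation}

A point joined to $y$ by exactly two segments, both non-conjugate, is a {\it cleave point}. For the following result see Theorem 2.2 in \cite{AG}, and also \cite{IT}.

\begin{lm}
\label{cleave}
On a Riemannian manifold, the cleave points form a smooth hypersurface, and the rest of the cut locus of $y$ has Hausdorff dimension at most $n-2$.
\end{lm}

\section{An upper bound on Alexandrov surfaces}

Let $S$ be a surface and $g$ the largest genus of an orientable subsurface of $S$. Thus $g$ is the genus if $S$ is orientable, and $g=\lfloor(k-1)/2\rfloor$ if $S$ is a sphere with $k\ge1$ cross-caps.

Call a point $x\ne y$ {\it one-sided} if some two segments from $y$ to $x$ form a one-sided curve, and {\it two-sided} otherwise. A set is two-sided if all its points are. On an orientable surface this is no restriction.

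\begin{thm}
\label{bound}
Let $y$ be a point of total angle $\theta>\pi$ on a surface $S$. Then each of $\Q$ and $M_y^{-1}$ has at most $B(g,\theta)$ two-sided components. If $\theta=2\pi$, then $\Q$ has at most $4g+1$ two-sided points.
\end{thm}

The other components cannot be bounded: by Theorem \ref{dim}, on every non-orientable surface there is a Riemannian metric for which $\Q$ is a Cantor set.

Orient $T_y$, and call this sense counterclockwise. For $u\ne v$, let $(u,v)$ be the open counterclockwise arc from $u$ to $v$, and $\ell(u,v)$ its length. Two directions are {\it opposite} if their distance is $\theta/2$. A triple of directions is {\it central} if its three gaps are shorter than $\theta/2$.

Let $x$ be two-sided. All segments from $y$ carry the orientation at $y$ to the same orientation at $x$. Their clockwise order around $x$ is a cyclic order on $D(x)$, the {\it $x$-order}. A triple in $D(x)$ is {\it direct} if its $x$-order agrees with its order on $T_y$, and {\it reversed} otherwise. (On a sphere all triples are direct.) We call the two-sided point $x$ a {\it peak} if $D(x)$ contains
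\begin{itemize}
\item[(P1)] two opposite directions, or
\item[(P2)] a direct central triple, or
\item[(P3)] a reversed triple having a gap longer than $\theta/2$.
\end{itemize}

The first assertion below is a form of Chapuy's trisection lemma \cite{Ch}. Winding numbers on $T_y$ were already used in \cite{BIVZ} and \cite{IVZ}.

\begin{lm}
\label{count}
At most $2g$ two-sided points have a reversed triple, and there are at most $2g+1$ peaks.
\end{lm}

\begin{proof}
Let $X\ne\emptyset$ be a finite set of two-sided points, with a pair or a triple $D_x\subset D(x)$ chosen for each $x\in X$. By (S1) the sets $D_x$ are disjoint, and the corresponding segments form a connected graph embedded in $S$. Its vertex set is $X\cup\{y\}$, and its edges are indexed by $D=\bigcup D_x$. A regular neighbourhood of this graph is orientable, hence of genus at most $g$. If it has $b$ boundary curves, then
\begin{equation}
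\label{euler}
1+\card X-\card D+b\ge2-2g.
\end{equation}

Let $\sigma$ send each $u\in D_x$ to its successor in $D_x$ for the $x$-order, and let $\tau$ send each $u\in D$ to its successor in $D$ on $T_y$. The boundary curves correspond to the cycles $Z$ of the permutation $\tau^{-1}\sigma$. Since a cycle closes up on $T_y$,
$$\sum_{u\in Z}\big(\ell(u,\sigma u)-\ell(\tau^{-1}\sigma u,\sigma u)\big)=j_Z\,\theta$$
for some integer $j_Z$. Define $\omega_x$ by $\sum_{u\in D_x}\ell(u,\sigma u)=\omega_x\theta$. Then $\omega_x=2$ for a reversed triple, and $\omega_x=1$ otherwise. Over all cycles the subtracted terms add up to $\theta$, so $\sum_Zj_Z=\sum_x\omega_x-1$.

Let $m\in\{1,2\}$. The subtracted terms are positive, so by integrality
$$mj_Z+1\le\sum_{u\in Z}\big\lceil m\,\ell(u,\sigma u)/\theta\big\rceil .$$
Summing over the $b$ cycles and using (\ref{euler}), we obtain
\begin{equation}
\label{main}
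\sum_{x\in X}\Big(\card D_x-1+m\omega_x-\sum_{u\in D_x}\big\lceil m\,\ell(u,\sigma u)/\theta\big\rceil\Big)\le2g+m-1 .
\end{equation}

For $m=1$, a reversed triple contributes $2+2-3=1$ to the left side. This gives the first assertion.

For $m=2$, a pair (P1) contributes $1+2-2=1$, and a triple (P2) contributes $2+2-3=1$. For a triple (P3), the arcs $(u,\sigma u)$ are complementary to the gaps, so one is shorter and two are longer than $\theta/2$. It contributes $2+4-5=1$. This gives the second assertion.
\end{proof}

\begin{lm}
\label{up}
Let $x$ be a two-sided point which is not a peak, with $\delta(x)>0$. Then there is a continuum $C\subset S\setminus\{y\}$ with $x\in C\ne\{x\}$ and $\delta>\delta(x)$ on $C\setminus\{x\}$.
\end{lm}

\begin{proof}
Put $d=\delta(x)$; then $d<\theta/2$. Choose $u,v\in D(x)$ with $\ell(v,u)=d$, and let $\gamma_u,\gamma_v$ be their segments.

{\it Step 1.} No $w\in D(x)$ comes after $u$ and before $v$ in the $x$-order. Indeed, if such a $w$ lies in $(v,u)$, then $u,v,w$ form a triple (P3). If it lies in $(u,v)$, the triple is direct. Then $\ell(u,w)$ and $\ell(w,v)$ are less than $\theta-d$, while the distances from $w$ to $u$ and $v$ are at most $d$. So both lengths are at most $d$, and we have a triple (P2).

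{\it Step 2.} Traverse $\Gamma=\gamma_u\cup\gamma_v$ from $y$ along $\gamma_u$ and back along $\gamma_v$. This curve divides an annular neighbourhood of itself into two open annuli; let $A$ be the left one. At $y$, it corresponds to the arc $(u,v)$. At $x$, it is the sector swept clockwise from $\gamma_u$ to $\gamma_v$.

Fix $\e>0$ with $d+2\e<\theta/2$. We claim that, for $z\in A$ close to $x$,
\begin{equation}
\label{near}
D(z)\subset(u,u+\e)\cup(v-\e,v).
\end{equation}
Let $z_j\in A$ tend to $x$, and let segments $\gamma_j$ from $z_j$ to $y$ converge to $\gamma$. By (S1), $\gamma_j$ meets $\Gamma$ only at $y$. So an initial part of $\gamma_j$, of fixed length, lies in $A$, and $\gamma$ leaves $x$ within $A\cup\Gamma$. By Step 1, $\gamma$ is $\gamma_u$ or $\gamma_v$. For large $j$, all of $\gamma_j$ then lies in the annular neighbourhood, hence in $A\cup\{y\}$. Now (S2) and (S3) give (\ref{near}).

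{\it Step 3.} Take a closed topological half-disc $R\subset A\cup\Gamma$, whose diameter $R\cap\Gamma$ has $x$ in its interior, so small that (\ref{near}) holds on $R\cap A$. Let $R_u$ and $R_v$ consist of the $z\in R$ for which $D(z)$ meets $[u,u+\e]$, respectively $[v-\e,v]$. These sets are closed and cover $R$. Apart from $x$, one half of the diameter lies in $R_u\setminus R_v$, and the other in $R_v\setminus R_u$.

Let $C$ be the component of $x$ in $R_u\cap R_v$. A one-point component of a compact plane set is surrounded by arbitrarily small Jordan curves missing the set (Zoretti's theorem, see \cite{Wh}). So, if $C=\{x\}$, some arc in $R\setminus(R_u\cap R_v)$ joins the two halves of the diameter. The sets $R_u$ and $R_v$ would disconnect this arc. Hence $C\ne\{x\}$.

Every $z\in C\setminus\{x\}$ lies in $A$, and $D(z)$ meets both arcs in (\ref{near}). Two such directions are at distance between $d$ and $d+2\e$, strictly. Thus $\delta(z)>d$.
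\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $P$ be $\Q$ or $M_y^{-1}$. No gap of $D(z)$ is longer than $\theta-\delta(z)$, so (S4) gives
$$\{\delta>\theta-\pi\}\subset P\subset\Q .$$
Let $K$ be a two-sided component of $P$, and $x\in K$.

Assume first that $\delta(x)\ge\theta-\pi$. We show that $K$ contains a peak. If $x$ is not one, the continuum of Lemma \ref{up} lies in $K$, so $K$ has a point $z$ with $\delta(z)>\theta-\pi$. The component $K'$ of $z$ in $\{\delta\ge\delta(z)\}$ is included in $K$. By Lemma \ref{usc}, $\delta$ attains its maximum on $K'$ at some $x'$. If $x'$ were not a peak, its continuum would lie in $K'$ and contradict maximality.

Assume now that $\delta(x)<\theta-\pi$. Then $D(x)$ has no opposite directions. It has no gap of length in $[\theta/2,\pi]$, for the ends of such a gap are at distance at least $\theta-\pi$. So all its gaps are shorter than $\theta/2$. Drawing $T_y$ as a round circle, we see from Carath\'eodory's theorem that $D(x)$ contains a central triple. Hence $x$ is a peak or has a reversed triple. Moreover $\theta/3\le\delta(x)<\theta-\pi$, so this case occurs only if $\theta>3\pi/2$.

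Lemma \ref{count} now bounds the number of components. If $\theta=2\pi$, a two-sided point with $\delta(x)\ge\theta-\pi$ is itself a peak. So every two-sided point of $\Q$ is a peak or has a reversed triple.
\end{proof}

\section{Tightness}

\begin{thm}
\label{sharp}
For every topological type of closed surface and every $\theta\in(\pi,2\pi]$, there is a surface of that type with a point $y$ of total angle $\theta$ such that $\Q$ is two-sided and has $B(g,\theta)$ components. For $\theta=2\pi$ the surface is Riemannian. For $\theta<2\pi$, the set $M_y^{-1}$ has $B(g,\theta)$ components too.
\end{thm}

\begin{proof}
All examples come from Lemma \ref{rep} with $T'=\R/\theta{\mathbb Z}$. They are smooth away from a flat cone of angle $\theta$, so their curvature is bounded below. We exhibit $B(g,\theta)$ points in distinct components of $\Q$. For $\theta<2\pi$ all gaps of these points will be shorter than $\pi$, which gives the last assertion.

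If $g=0$, take a flat tube around a two-sided circle. Choose $\phi$ so that $\phi(u_1(0))$ and $\phi(u_2(0))$ are opposite, and the complement of $u_1(H)$ goes to an arc shorter than $\theta-\pi$. Then $0\in\Q\subset H$, by (S1) and (S4).

\medskip

{\it The orientable surface of genus $g\ge1$.} Take unit equilateral triangles $a_ib_ic_i$ for $1\le i\le2g$, and $a'_ib'_ic'_i$ for $2\le i\le2g-1$. Glue their sides as follows, matching endpoints in the order written:
$$a'_ib'_i\sim a_ib_i,\qquad b'_ic'_i\sim b_{i+1}c_{i+1},\qquad c'_ia'_i\sim c_{i-1}a_{i-1},$$
\begin{equation}
\label{exc}
a_{2g}b_{2g}\sim a_{2g-1}c_{2g-1},\qquad a_1b_1\sim c_2b_2,\qquad b_1c_1\sim a_{2g}c_{2g}.
\end{equation}
The orientations $a_ib_ic_i$ and $a'_ic'_ib'_i$ are coherent. All corners meet at one point $y$, around which they come in three consecutive blocks:
$$\begin{array}{l}
a_1,\ a'_2,a_2,\ \dots,\ a'_{2g-1},a_{2g-1},\ a_{2g};\\
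b_1,\ b_2,b'_2,\ \dots,\ b_{2g-1},b'_{2g-1},\ b_{2g};\\
c_{2g-1},c'_{2g-2},c_{2g-3},\dots,c'_2,c_1,\ \ c_{2g},c'_{2g-1},c_{2g-2},\dots,c'_3,c_2 .
\end{array}$$
(For $g=1$, read $a_1,a_2;b_1,b_2;c_1,c_2$.) The Euler characteristic is $1-(6g-3)+(4g-2)=2-2g$.

The distance from a point to the nearest corner of its triangle is a well-defined $1$-Lipschitz function on the surface, so it equals $\rho_y$. The segments to $y$ are therefore the straight ones to the nearest corners. Thus the cut locus is the dual graph, which joins the centres of the triangles through the midpoints of the sides. At a centre, $D(x)$ consists of the bisectors of the three corners. Inside an edge it consists of two directions, each running between two consecutive bisectors.

Given $0<q\le\theta/3$, choose $\phi$ so that the bisectors of the three blocks go very close to $-q$, $0$ and $q$, respectively. The gaps at every centre are then close to $q$, $q$ and $\theta-2q$. Let $E_a,E_b,E_c$ be the edges crossing the three sides (\ref{exc}), in that order. Along $E_b$ one direction stays near $0$, while the other runs from near $q$ to near $\theta-q$. So $E_b$ has an interior point with opposite directions. If $q=\theta/3$, the same holds for $E_a$ and $E_c$.

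For $\theta>3\pi/2$, take $q=\theta/3<\theta-\pi$. All $4g-2$ centres belong to $\Q$. They are isolated in it, because nearby points of the edges have a gap close to $\theta-q>\pi$. With the three points on $E_a,E_b,E_c$, we get $4g+1$ components.

For $\theta\le3\pi/2$, take $q=2(\theta-\pi)/3$, so that $\theta-2q<\pi<\theta-q$. Again all centres belong to $\Q$. Near a centre, the edges heading to the sides $ab$ and $bc$ lie outside $\Q$. So two centres can share a component only if the sides $ca$ of their triangles are glued to each other. Hence the centres of the $2g$ unprimed triangles lie in distinct components. The point on $E_b$ lies in a further one.

\medskip

{\it The non-orientable surface with $2g+j$ cross-caps}, where $g\ge1$ and $j\in\{1,2\}$. Undo the gluing $a_1b_1\sim c_2b_2$, and insert a regular polygon $p_0p_1\dots p_{2j+1}$ of side $1$, with
$$p_0p_1\sim b_1a_1,\qquad p_0p_{2j+1}\sim b_2c_2,\qquad p_{2i-1}p_{2i}\sim p_{2i}p_{2i+1}\quad(1\le i\le j).$$
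This adds $j$ cross-caps, and the cut locus is still the dual graph. The corner $p_0$ lies between $b_1$ and $b_2$. The other new corners lie between $c_2$ and $a_1$, and we count them in the first block. A turn around $y$ passes $2j$ times through the twisted sides, so the orientations of the triangles still agree at $y$.

The edge crossing $b_2c_2$ takes over the role of $E_b$, and its interior is two-sided. At the new centre and inside the other new edges, all directions are near $-q$ or $0$. These points are outside $\Q$, since $\theta-q>\pi$. So $\Q$ is two-sided, and both counts are unchanged.
\end{proof}

\section{A generic result}
\label{gen}

Let $N$ be a manifold and $y\in N$. For each $\g\in{\cal G}$, identify the tangent space at $y$ with Euclidean $\R^n$ by orthonormalizing a fixed basis.

For $2\le k\le n+1$, let $W_k$ be the set of affinely independent $k$-tuples $w=(w_1,\dots,w_k)$ in $\R^n$ such that
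\begin{equation}
\label{star}
|w_1|=\dots=|w_k|,\qquad\sum t_iw_i={\bf 0},\qquad\sum t_i=1
\end{equation}
for some, necessarily unique, $t_i>0$. These $k+n$ equations in $(w,t)$ are independent: rescale the $w_i$, vary $t$, and move $w_1$ orthogonally to the span of the $w_i$. So $W_k$ is a smooth manifold of dimension $(k-1)n$. This is also the codimension of the diagonal in $N^k$.

Define $E:W_k\to N^k$ by $E(w)=(\exp w_1,\dots,\exp w_k)$. We call $w$ a {\it star} ending at $x$ if $E(w)=(x,\dots,x)$, and a {\it minimal} star if moreover $|w_1|=\rho(y,x)$. By Carath\'eodory's theorem, $\Q$ is the set of ends of minimal stars. A minimal star is {\it regular} if
\begin{itemize}
\item[(a)] $E$ is transversal to the diagonal at $w$;
\item[(b)] its $k$ segments are non-conjugate;
\item[(c)] no other segment joins $y$ to its end.
\end{itemize}
A metric is {\it regular} if all its minimal stars are.

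Under (b), $\exp$ has local inverses $z\mapsto w_i(z)$ near $x$. By the dimension count, (a) then means that $(dw_i(\zeta))_i$ is tangent to $W_k$ for no vector $\zeta\ne0$ at $x$. For $k=2$, put $u_i=w_i/|w_i|$; the condition says that $d(u_1+u_2)$ is injective on the tangent space of the hypersurface $|w_1|=|w_2|$.

\begin{thm}
\label{odd}
For any manifold $N$ and any $y\in N$, the regular metrics form an open and dense subset of ${\cal G}$. On this subset, $\card\Q$ is finite, odd and locally constant.
\end{thm}

For orientable surfaces, generic oddness was derived in \cite{IVZ} from Buchner's stable cut loci \cite{Bu}. That theory is confined to low dimensions, and we do not use it. Step 3 below refines the degree argument of \cite{gg}.

\bigskip

\begin{proof}
{\it Step 1: openness.} Let $w$ be a regular minimal star of $\g$, ending at $x$. We claim that $x$ has a neighbourhood $U$ such that every metric $\g'$ close to $\g$ has, up to order, exactly one minimal star ending in $U$, and that this star is regular.

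By (a) and the implicit function theorem, $\g'$ has a unique star $w'$ near $w$. It depends continuously on $\g'$ and satisfies (a) and (b). By (b), the exponential map of $\g'$ is injective on fixed small disjoint neighbourhoods $O_i$ of the $w_i$. By (c), if $U$ is small and $\g'$ is close to $\g$, each $\g'$-segment from $y$ to a point of $U$ is given by a vector in $\bigcup O_i$. The $w'_i$ have equal lengths, so $w'$ is minimal and satisfies (c). Finally, the convex hull of any $k-1$ of the $O_i$ misses ${\bf 0}$. So a minimal star ending in $U$ has exactly one vector in each $O_i$, and equals $w'$ up to order.

The set $\Q$ is compact, and depends upper semicontinuously on the metric, because segments converge to segments. So the claim shows that regular metrics form an open set, on which $\card\Q$ is finite and locally constant.

\medskip

{\it Step 2: density.} For a compact set $K\subset W_k$, let ${\cal G}_K$ be the set of metrics whose minimal stars in $K$ are all regular. It is open by the claim. By Baire's theorem, it suffices to show that it is dense.

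Let $\g\in{\cal G}$, and let $\gamma:[0,l]\to N$ be a unit speed segment of a minimal star. Let $\psi$ be a smooth function supported in a small ball about $\gamma(l/2)$, which misses the other segments of the star. Consider the geodesics of $e^{2s\psi}\g$ with the initial velocity of $\gamma$. Their variation field $J$ at $s=0$ satisfies
$$J''+R(J,\dot\gamma)\dot\gamma=\nabla\psi-2\langle\nabla\psi,\dot\gamma\rangle\dot\gamma,\qquad J(0)=J'(0)=0 .$$
Suppose that a vector $v$ is orthogonal to $J(l)$ for all $\psi$. Let $Y=Y^\perp+c(r-l)\dot\gamma$ be the Jacobi field with $Y(l)=0$ and $Y'(l)=v$. Integration by parts gives
$$0=-\langle J(l),v\rangle=\int_0^l\big(\langle\nabla\psi,Y^\perp\rangle+c\,\psi\big)\,dr .$$
Functions $\psi$ vanishing on $\gamma$ show that $Y^\perp=0$ on an interval, hence everywhere. Then $c=0$, so $v=0$. Thus such perturbations move the end of each segment of the star freely and independently.

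Let $Z$ be the compact set of minimal stars of $\g$ in $K$. By the above, there is a finite-dimensional family $\g_s=e^{2\sum s_j\psi_j}\g$ such that $(s,w)\mapsto E_{\g_s}(w)$ is a submersion for small $s$ and for $w$ in a neighbourhood $O$ of $Z$. Choose a compact neighbourhood $O'\subset O$ of $Z$. For all metrics in a small open neighbourhood ${\cal U}$ of $\g$, the minimal stars in $K$ belong to $O'$.

By the parametric transversality theorem \cite{Hi}, there is $\g'\in{\cal U}$ all of whose stars in $O$ satisfy (a). Only finitely many of them lie in $O'$. On an open neighbourhood ${\cal U}'\subset{\cal U}$ of $\g'$ they continue uniquely to stars $w^1,\dots,w^p$ satisfying (a), and these include all stars in $O'$.

The metrics for which $w^j$ is either non-minimal or regular form an open subset of ${\cal U}'$. This subset is dense as well. Indeed, assume $w^j$ is minimal for some metric in ${\cal U}'$. Take a smooth $\psi\ge0$ vanishing exactly on the segments of $w^j$, and equal to the squared distance to them near their midpoints. Multiply the metric by $e^{2s\psi}$, with $s>0$ small. These curves remain segments, and every other path from $y$ to their end is now longer, so (c) holds. The index form of each segment, on normal fields $Y$ vanishing at both ends, was non-negative and has increased by $s\int{\rm Hess}\,\psi(Y,Y)\ge0$. If the sum is zero, then $Y$ is a Jacobi field of the old metric vanishing on an interval, so $Y=0$. Hence (b) holds.

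The intersection of these $p$ subsets is non-empty and lies in ${\cal G}_K\cap{\cal U}$.

\medskip

{\it Step 3: parity.} Let the metric be regular. We construct a smooth map $V:N\setminus\{y\}\to\R^n$ which has a non-degenerate zero at each point of $\Q$ and satisfies
\begin{equation}
\label{pos}
\langle V(z),u\rangle>0\qquad\text{for all }z\notin\Q\text{ and }u\in D(z).
\end{equation}

Let $z$ be close to $x\in\Q$. The segments from $y$ to $z$ are given by the shortest of the vectors $w_i=w_i(z)$. Let $L=L(z)$ be the span of the differences $w_i-w_j$. Let $\eta=\sum t_iw_i$, with $\sum t_i=1$, be the point of the affine hull of the $w_i$ closest to ${\bf 0}$; then $\eta\perp L$ and $t_i>0$. Define $\xi\in L$ by
$$\langle\xi,w_i-w_j\rangle=|w_j|-|w_i|\qquad\text{for all }i,j,$$
and put $V=\xi+\eta$. Then
$$\langle V,w_i\rangle=|\eta|^2+\sum_jt_j\big(|w_j|-|w_i|\big),$$
which for a shortest $w_i$ is positive unless $V=0$.

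Both $\xi$ and $\eta$ vanish at $x$, so their differentials there take values in $L(x)$ and $L(x)^\perp$, respectively. Hence $dV(\zeta)=0$ implies $d\xi(\zeta)=d\eta(\zeta)=0$. Then $(dw(\zeta),dt(\zeta))$ satisfies the linearization of (\ref{star}), and $\zeta=0$ by (a). So $x$ is a non-degenerate zero, and (\ref{pos}) holds near $x$.

Near $y$, let $V(z)$ be the only element of $D(z)$. Near any other point outside $\Q$, a constant vector satisfies (\ref{pos}). As (\ref{pos}) is a convex condition, a partition of unity gives a global $V$ which agrees with the above choices near $y$ and near $\Q$.

Remove small balls about $y$ and about the points of $\Q$. On each boundary sphere, $V/|V|$ has odd degree. This map extends over the remaining manifold, so the sum of the degrees is even. Therefore $1+\card\Q$ is even.
\end{proof}

\section{Arbitrary metrics}

For a manifold $N$, put $d(N)=n-2$ if $N$ is orientable and $n$ is even, and $d(N)=n-1$ otherwise.

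\begin{thm}
\label{dim}
Let $N$ be a manifold and $y\in N$.

{\rm i)} For every metric, $\Q$ has Hausdorff dimension at most $d(N)$.

{\rm ii)} For every non-empty compact set $K\subset\R^{d(N)}$, there is a metric for which $\Q$ is the image of $K$ under a smooth embedding of a ball containing $K$.
\end{thm}

The first part extends to all dimensions the observation in \cite{IVZ} that, on an orientable surface, an edge of the cut locus meets $\Q$ at most once. For the second we need a lemma.

\begin{lm}
\label{fix}
Let $H$ be the unit ball of $\R^{n-1}$ and $f:H\to{\rm int}H$ a smooth embedding, which preserves orientation if $d(N)=n-1$ and reverses it if $d(N)=n-2$. There are an embedding of $H$ in $N$ and a metric for which $\Q$ is the fixed point set of $f$. If $df-{\rm id}$ is invertible at all fixed points, the metric is regular.
\end{lm}

\begin{proof}
Take a flat tube, around an orientation-reversing circle if $n$ is even and $N$ is non-orientable, and around an orientation-preserving one otherwise. In every case, $\det(-A)$ has the sign of the Jacobian of $f$.

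Let $e$ be a diffeomorphism of $H$ onto a closed hemisphere of $T_y$, inducing the same orientation as $u_1$. The embeddings $e$ and $-e\circ f$ have disjoint images. By (\ref{tube}), the latter induces the same orientation as $u_2$. The disc theorem (see Chapter 8 in \cite{Hi}) therefore provides a diffeomorphism $\phi$ of $T_y$, isotopic to the identity, with
$$\phi\circ u_1=e,\qquad\phi\circ u_2=-e\circ f .$$
Apply Lemma \ref{rep}. If a point outside $H$ is joined to $y$ by several segments, their new directions lie in the open hemisphere complementary to $e(H)$. So $\Q\subset H$. A point $\zeta\in H$ belongs to $\Q$ if and only if $e(\zeta)=e(f(\zeta))$. At such a point, the sum of the two directions has differential $de\circ({\rm id}-df)$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
i) The set $\Q$ lies in the cut locus. By Lemma \ref{cleave}, we need only consider an oriented $N$ of even dimension, near a cleave point $x\in\Q$.

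Let $w_i(z)$ and $u_i(z)$, $i=1,2$, be as in $\S$\ref{gen}, and let $v_1\ne v_2$ be the unit velocities with which the two segments arrive at $x$. Near $x$, the cut locus is the hypersurface $\Sigma=\{|w_1|=|w_2|\}$, with normal $v_1-v_2$ at $x$. So $v_1$ and $v_2$ point to opposite sides of $\Sigma$.

There are no conjugate points on the segments, so both maps $dw_i$ preserve orientation. Also $dw_i(v_i)=u_i$, and $dw_i-|w_i|\,du_i$ takes values in $\R u_i$. Hence, for a basis $\zeta_1,\dots,\zeta_{n-1}$ tangent to $\Sigma$ at $x$, the two determinants
$$\det\big(u_i,du_i(\zeta_1),\dots,du_i(\zeta_{n-1})\big),\qquad i=1,2,$$
are non-zero and of opposite signs. Since $u_2(x)=-u_1(x)$ and $n$ is even, $d(u_1+u_2)$ cannot vanish on the tangent space of $\Sigma$. Thus, near $x$, the set $\Q=\Sigma\cap\{u_1+u_2=0\}$ lies in a hypersurface of $\Sigma$.

ii) After a similarity, $0\in K\subset{\rm int}H$, where $\R^{n-2}$ is seen as a coordinate hyperplane of $\R^{n-1}$. Take a smooth $\mu\ge0$ vanishing exactly on $K$, and let $f$ be the time-one map of the vector field $-\mu(\zeta)\zeta$. If $d(N)=n-2$, compose it with the reflection in $\R^{n-2}$. Then $f$ fixes the points of $K$, and $|f(\zeta)|<|\zeta|$ elsewhere. Lemma \ref{fix} applies.
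\end{proof}

\section{Applications}

The following result was obtained for the sphere in \cite{BIVZ} and for the torus in \cite{IVZ}.

\begin{thm}
\label{values}
Let $N$ be a manifold and $y\in N$. The finite values of $\card\Q$ on ${\cal G}$ are $1,2,\dots,4g+1$ if $N$ is an orientable surface of genus $g$, and all positive integers otherwise. Such a value is taken on a non-empty open set of metrics if and only if it is odd.
\end{thm}

\begin{proof}
No other finite values occur, by \cite{gg} and Theorem \ref{bound}; this also settles the $2$-sphere. By Theorem \ref{odd}, no even value is taken on a non-empty open set. It remains to realize each value, and each odd value by a regular metric.

If $N$ is not an orientable surface then $d(N)\ge1$, and Theorem \ref{dim} realizes all values. For odd $m$, take a smooth $h:[-1,1]\to(-1/2,1/2)$ with $h'>0$ and exactly $m$ fixed points, at which $h'\ne1$. Lemma \ref{fix} applies to $f(s,\zeta')=(h(s),P\zeta'/2)$, with $P$ an orthogonal map of $\R^{n-2}$ of suitable determinant. (For $n=2$ we have $d(N)=1$, and $f=h$.)

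For an orientable surface of genus $g\ge1$, start with the example of Theorem \ref{sharp} for $\theta=2\pi$. For $p$ in the open unit disc, let $\nu(p)$ be the number of points $x$ with $p\in{\rm conv}D(x)$. Take an orientation-preserving projective automorphism of the disc sending $p$ to ${\bf 0}$. It preserves convex hulls, so its restriction to $T_y$ yields, by Lemma \ref{rep}, a metric $\g_p$ with $\card\Q=\nu(p)$.

For each centre $x$, the set ${\rm conv}D(x)$ is a closed triangle. Call the sides of these triangles {\it walls}; they are distinct chords. Along an open edge of the cut locus the two directions turn in opposite senses, by orientability. So the chords ${\rm conv}D(x)$ sweep, exactly once, the open region between two walls. Thus $\nu(p)$ is the number of triangles and regions containing $p$.

Each wall bounds one triangle and one region, and on the wall these two contribute $1$ together. Hence $\nu$ changes by at most $1$ when $p$ reaches or leaves a single wall. We have $\nu({\bf 0})=4g+1$, while $\nu=1$ near any point of $T_y$ which is not an end of a wall. Along a path crossing the walls one at a time, $\nu$ therefore takes all values from $4g+1$ to $1$.

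If $p$ is on no wall, $\g_p$ is regular. Indeed, (b) and (c) are clear. Inside an edge, (a) was checked in the proof of Theorem \ref{dim} i). At a centre, (a) holds because no non-zero plane vector has equal scalar products with three distinct unit vectors. So $\nu$ is odd off the walls. An odd value which the path meets on a wall equals the neighbouring values, hence it is also taken off the walls.
\end{proof}

At a point of total angle $2\pi$, a point of $\Q$ joined to $y$ by exactly two segments is said in \cite{IVZ} to be of type $2$, and the number of such points is bounded there by $6g-3$ for $g\ge1$. On an orientable surface they are peaks, so Lemma \ref{count} gives the following.

\begin{co}
On an orientable surface of genus $g$ there are at most $2g+1$ points of type $2$.
\end{co}

The examples in Theorem 6 of \cite{IVZ} attain this bound.

The points whose distance from $y$ equals the diameter belong to $\Q$. So Theorem \ref{dim} has the following consequence.

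\begin{co}
On an orientable Riemannian manifold of even dimension $n$, the points at distance from $y$ equal to the diameter form a set of Hausdorff dimension at most $n-2$.
\end{co}

Equality holds for the complex projective spaces. The real projective spaces show that both hypotheses are needed.

\section{Open questions}

We end with two problems which the above arguments do not settle.

\begin{enumerate}
\item On an orientable Riemannian manifold of even dimension $n\ge4$, does $\Q$ always have finite $(n-2)$-dimensional Hausdorff measure?

\item Criticality also makes sense at a cone point of angle $\theta>2\pi$, where the curvature is no longer bounded below. What is the largest value of $\card\Q$ on an orientable surface of genus $g$ with such a point?
\end{enumerate}

\small

\begin{thebibliography}{99}

\bibitem{AG} P. Angulo Ardoy and L. Guijarro, {\it Cut and singular loci up to codimension 3}, Ann. Inst. Fourier {\bf 61} (2011), 1655-1681; arXiv:0806.2229

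\bibitem{BIVZ} I. B\'ar\'any, J. Itoh, C. V\^\i lcu and T. Zamfirescu, {\it Every point is critical}, Adv. Math. {\bf 235} (2013), 390-397

\bibitem{Bu} M. A. Buchner, {\it The structure of the cut locus in dimension less than or equal to six}, Compositio Math. {\bf 37} (1978), 103-119

\bibitem{BGP} Y. Burago, M. Gromov and G. Perelman, {\it A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys {\bf 47} (1992), 1-58

\bibitem{Ch} G. Chapuy, {\it A new combinatorial identity for unicellular maps, via a direct bijective approach}, Adv. Appl. Math. {\bf 47} (2011), 874-893

\bibitem{gg} F. Galaz-Garc\'\i a and L. Guijarro, {\it Every point in a Riemannian manifold is critical}, Calc. Var. Partial Differ. Equ. {\bf 54} (2015), 2079-2084

\bibitem{GS} H. Gluck and D. Singer, {\it Scattering of geodesic fields, I}, Ann. Math. {\bf 108} (1978), 347-372

\bibitem{gro} K. Grove, {\it Critical point theory for distance functions}, Proc. Sympos. Pure Math. {\bf 54}, Part 3 (1993), 357-385

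\bibitem{Hi} M. W. Hirsch, {\sl Differential Topology}, Springer-Verlag, New York, 1976

\bibitem{IT} J. Itoh and M. Tanaka, {\it The dimension of a cut locus on a smooth Riemannian manifold}, T\^ohoku Math. J. {\bf 50} (1998), 571-575

\bibitem{IVZ} J. Itoh, C. V\^\i lcu and T. Zamfirescu, {\it With respect to whom are you critical?}, arXiv:1903.10908

\bibitem{ST} K. Shiohama and M. Tanaka, {\it Cut loci and distance spheres on Alexandrov surfaces}, S\'em. Congr., vol. 1, Soc. Math. France, 1996, 531-559

\bibitem{v3} C. V\^\i lcu, {\it Common maxima of distance functions on orientable Alexandrov surfaces}, J. Math. Soc. Japan {\bf 60} (2008), 51-64

\bibitem{W} A. D. Weinstein, {\it The cut locus and conjugate locus of a riemannian manifold}, Ann. Math. {\bf 87} (1968), 29-41

\bibitem{Wh} G. T. Whyburn, {\sl Analytic Topology}, Amer. Math. Soc. Colloq. Publ. 28, 1942

\end{thebibliography}
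\end{document}
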